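# The Exact Relation Between the Hurst and Diffusion Exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

The exponent $H_H$ of rescaled range analysis is often identified with the exponent $H_D$ of the mean square displacement. We determine all the values that $H_H$ can take for a stationary velocity, given $H_D$, the number of finite moments, and the power $a$ at which the dynamics mixes. We assume no Gaussian statistics, scaling form or limit theorem. The possible values fill an explicit interval, and each is realized by a deterministic map. It follows that every superdiffusive system that mixes at a power rate has $H_H<H_D$. For a bounded velocity that mixes as fast as its anomalous diffusion permits, the interval shrinks to the point $H_H=1/(3-2H_D)$.

## 1 Introduction

Anomalous diffusion can be measured on an ensemble or on a single long record. Let $\xi_t$, $t\in\mathbb Z$, be a strictly stationary velocity with zero mean, and define the position by $x_0=0$, $x_t-x_{t-1}=\xi_t$. The ensemble gives the diffusion exponent,

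$$\sigma(n)\equiv\langle x_n^2\rangle^{1/2}=n^{H_D+o(1)},\qquad 0<H_D<1. \tag{1}$$

We write $\alpha=2-2H_D$. When the anomaly is caused by a power-law tail of $C(t)=\langle\xi_0\xi_t\rangle$, the exponent of that tail is $\alpha$.

The single record gives Hurst's rescaled range [1], $R(n)=S(n)/V(n)$, where

$$S(n)=\max_{0\le k\le n}\Big(x_k-\frac kn x_n\Big)-\min_{0\le k\le n}\Big(x_k-\frac knx_n\Big),\qquad V(n)^2=\frac1n\sum_{t=1}^n\Big(\xi_t-\frac{x_n}n\Big)^2 .$$

The Hurst exponent $H_H$ is the limit of $\log R(n)/\log n$.

For fractional Brownian motion [2] the two exponents agree. Mannella, Grigolini and West [3] derived $H_H=H_D$ for Gaussian velocities with power-law correlations. They suggested that the identity might hold more widely, but also that it might fail for the standard map, and they left the question open.

When the rescaled path has a nondegenerate functional limit, $H_H$ can be read from that limit [4]. This covers the usual Lévy walks and intermittent maps [5, 6], whose stable limits give $H_H=1/(1+\alpha)$ for $\alpha<1$. A similar gap between pathwise and moment growth is known for superpositions of Ornstein–Uhlenbeck processes [7]. The relations between exponents used in data analysis [8] likewise rest on particular models.

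Without a limit theorem, the available results are upper bounds. Maximal inequalities [9] use the variance and give $H_H\le\max\{H_D,1/2\}$. The strong laws of Berbee [10] and Rio [11] use a mixing rate $n^{-a}$ and $p$ moments, and give $H_H\le\max\{1/2,(p+a)/(p+pa)\}$. We know of no general lower bound, and of no description of the pairs $(H_D,H_H)$ that can occur.

The purpose of this paper is to give that description. For a bounded velocity and $a\le\alpha$ it reads

$$\frac{a}{\alpha(1+a)}\;\le\;H_H\;\le\;\max\left\{\frac1{1+\alpha},\ \frac{2+a-\alpha}{2+2a}\right\},$$

and every value in this interval occurs. Faster mixing, $a>\alpha$, is possible only when $H_D=1/2$.

Section 2 states the general result and proves the upper bound. Section 3 proves the lower bound. Section 4 constructs systems that fill the interval.

## 2 Dynamical theory

### 2.1 Assumptions and result

Besides (1), we make two assumptions. The first is that, for some $2<p\le\infty$,

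$$\langle|\xi_0|^r\rangle<\infty\quad\text{for all } r<p. \tag{2}$$

The second concerns mixing. Let $m(g)$ be the supremum of

$$\big|\mathrm{Cov}\big(f(\xi_{-k},\dots,\xi_0),\,\tilde f(\xi_g,\dots,\xi_{g+k})\big)\big|$$

over all $k$ and all real $f,\tilde f$ that are bounded by 1 and are 1-Lipschitz in each variable. We assume that, for some $a>0$,

$$m(g)\le g^{-a+o(1)}. \tag{3}$$

This is a weak dependence condition in the spirit of [12]. It holds if the strong mixing coefficients decay at the same rate, since $m$ is at most four times the strong mixing coefficient. It also holds for smooth observables of deterministic maps: by [13, Theorem 1.1], Lipschitz observables of the Pomeau–Manneville map with parameter $\beta\in(0,1)$ satisfy (3) with $a=1/\beta-1$.

Condition (3) implies ergodicity. Hence $V(n)\to\sigma(1)>0$ almost surely, and $R$ and $S$ have the same exponents.

Define

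$$A=\frac{\alpha p}{p-2},\qquad \kappa=1+\frac Ap,\qquad H_*=\frac{\kappa}{1+A},$$

with $A=\alpha$ and $\kappa=1$ when $p=\infty$. Set

$$L(a)=\frac{\kappa\,a}{A(1+a)},\qquad U(a)=\begin{cases}H_*, & H_D\le 1/2,\\[1mm] \dfrac{2H_D+a}{2+2a}, & H_D\ge1/2.\end{cases}$$

We shall use the identities

$$2\kappa-A=2H_D,\qquad \frac A\kappa=\frac{Ap}{A+p}<2,\qquad L(A)=U(A)=H_*. \tag{4}$$

The first shows that $H_*-1/2$ has the sign of $H_D-1/2$.

**Theorem.** *Assume (1)–(3). If $H_D\ne1/2$, then necessarily $a\le A$. For $a\le A$ the following hold.*

*(i) Almost surely, $\limsup \log R(n)/\log n\le U(a)$.*

*(ii) If $P(R(n)\le n^h)\to1$, then $h\ge L(a)$.*

*(iii) If $a=A$ and $H_D\neq1/2$, then $\log R(n)/\log n\to H_*$ almost surely.*

*(iv) For every $h\in[L(a),U(a)]$ there is a process satisfying (1)–(3) with $\log R(n)/\log n\to h$ almost surely. It is strongly mixing, it is bounded if $p=\infty$, and it is generated by a piecewise affine map of the interval. For $\alpha\ne1$ it has $C(t)\sim k_0t^{-\alpha}$, where $k_0$ has the sign of $1-\alpha$.*

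Thus the possible Hurst exponents are exactly the points of $[L(a),U(a)]$, whether the limit is taken almost surely or in probability. If $H_D=1/2$ and $a>A$, we may lower $a$ to $A$, and the only possible value is $1/2$. For $H_D>1/2$ and $a<A$, the bound $U(a)$ is strictly smaller than both upper bounds quoted in the Introduction.

We write $\lesssim$ for an inequality up to a constant that does not depend on times or levels. All our exponents are continuous in $(H_D,1/p,a)$. To prove an estimate with an arbitrarily small loss in the exponent, we may therefore move the parameters slightly and assume

$$p<\infty,\qquad \|x_n\|_p\lesssim n,\qquad m(g)\lesssim g^{-a}. \tag{5}$$

In the rest of Section 2 we also assume $\sigma(n)\lesssim n^H$ with $H$ slightly above $H_D$, and we compute the exponents from $H$. If $H_D<1/2$ we keep $H<1/2$. The restriction $a\le A$ is not used until it has been proved, in Section 3.2.

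### 2.2 The upper bound

We first show that for every $\varepsilon>0$ and all $n,\lambda\ge1$,

$$P(|x_n|>\lambda)\lesssim n\,\lambda^{-1/U(a)+\varepsilon}. \tag{6}$$

Suppose $H<1/2$, and put $n_0=\lambda^{1/\kappa}$. For $n\ge n_0$ the second moment bounds the probability by a multiple of $n^{2H}\lambda^{-2}\le n\,n_0^{-1-A}$. For $n\le n_0$ the $p$-th moment gives $n^p\lambda^{-p}\le n\,n_0^{-1-A}$. Since $n_0^{-1-A}=\lambda^{-1/H_*}$, we obtain (6).

Suppose $H>1/2$. We may assume $\lambda\ge4$. Put $\ell=\lceil\lambda^{2/(2H+a)}\rceil$; it suffices to bound the probability by a multiple of $n\ell^{-1-a}$. For $n\le2\ell$ this follows from Chebyshev's inequality.

For $n>2\ell$, cut $\{1,\dots,n\}$ into $K\le2n/\ell$ blocks of length $\ell$, the last possibly shorter. Let $Y$ be the sum of $\xi$ over the odd blocks, or over the even blocks. For $|t|\le1$, removing one block at a time shows that $\langle e^{itY}\rangle$ is within $4Km(\ell)$ of the product of the characteristic functions of its blocks. Each factor differs from 1 by $O(t^2\ell^{2H})$. Hence

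$$|1-\langle e^{itY}\rangle|\lesssim K(t^2\ell^{2H}+\ell^{-a}).$$

We now use the standard inequality

$$P(|Y|>2/\tau)\le2\sup_{|t|\le\tau}|1-\langle e^{itY}\rangle| \tag{7}$$

with $\tau=4/\lambda$. It gives $P(|Y|>\lambda/2)\lesssim n\ell^{-1-a}$, which proves (6).

Let $M(n)=\max_{k\le n}|x_k|$. Every $x_k$ with $k\le2^j$ is a sum of dyadic blocks, with at most one block of each length. Applying (6) to all these blocks gives

$$P\big(M(2^j)>(j+1)\lambda\big)\lesssim(j+1)\,2^j\lambda^{-1/U(a)+\varepsilon}.$$

By the Borel–Cantelli lemma,

$$M(n)\le n^{U(a)+o(1)}\quad\text{almost surely}. \tag{8}$$

Since $S(n)\le4M(n)$, part (i) follows. The argument also works with $a=0$ for any ergodic process, because $m\le1$.

### 2.3 Subdiffusion and localization

For the lower bound we need to know that a mixing subdiffusive particle is localized, and that its position mixes as fast as its velocity.

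Let $\mathcal P_k$ be the class of almost sure limits of functions of finitely many $\xi_t$ with $t\le k$ that are 1-Lipschitz in each variable. Define $\mathcal F_k$ in the same way with $t>k$. Each class is preserved when we apply, to finitely many of its members, a function that is 1-Lipschitz in the maximum norm. Truncation and dominated convergence give

$$|\mathrm{Cov}(Y,Z)|\le m(g)\qquad\text{for } Y\in\mathcal P_k,\ Z\in\mathcal F_{k+g},\ |Y|,|Z|\le1. \tag{9}$$

**Lemma 1.** *If $H_D<1/2$, there is a stationary sequence $G_k\in\mathcal P_k\cap\mathcal F_k$ with $x_n=G_n-G_0$. For every $\varepsilon>0$,*

$$P(|G_0|>\lambda)\lesssim\lambda^{-ap/(a+p)+\varepsilon}. \tag{10}$$

For strongly mixing sequences, the dichotomy between tight and spreading sums is due to Bradley [14]. We give a direct proof of the version needed here.

*Proof. Step 1: the sequence $x_n$ is tight.* Let $\phi_n(t)=\langle e^{itx_n}\rangle$ and $d_n(t)=|1-\phi_n(t)|$. Then $d_n(t)\lesssim t^2n^{2H}$.

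For $|z|=1$ and an integer $k\ge1$ we have $|z^k-1-k(z-1)|\le k(k-1)(1-\mathrm{Re}\,z)$. Therefore

$$d_n(kt)\le k^2d_n(t). \tag{11}$$

Next compare $x_{2n}$ with $x_n+(x_{2n+g}-x_{n+g})$. Their difference has mean modulus $O(g)$. Thus, for $0<t\le1$, we have $|\phi_{2n}-\phi_n^2|\lesssim tg+m(g)$. Taking $g=\lceil t^{-1/(1+a)}\rceil$ gives

$$d_{2n}(t)\ge(2-d_n(t))\,d_n(t)-\delta(t),\qquad\delta(t)=c\,t^{a/(1+a)},$$

with $c>0$ independent of $n$.

Choose $\rho\in(4^H,2)$ and put $\eta=1-\rho/2$. If $\delta/\eta\le d_n\le\eta$, then $d_{2n}\ge\rho d_n$. Consequently, whenever $d_n(t)\ge\delta(t)/\eta$, there is a $j\ge0$ with

$$d_{2^jn}(t)>\eta,\qquad\rho^j\le\max\{1,\rho\eta/d_n(t)\}. \tag{12}$$

Write $4^H=\rho^s$, so that $s<1$. Fix an integer $k$ with $(\rho k^2)^s<k^2$, and then $t_0\le1$ with $\delta(t_0)\le\eta^2/k^2$.

Suppose that $d_n(t)>\eta$ for some $n$ and some $t\le t_0$. By (11), $d_n(t/k)>\eta/k^2\ge\delta(t/k)/\eta$. By (12), $d_{2^jn}(t/k)>\eta$ for some $j$ with $2^{2Hj}\le(\rho k^2)^s$. Repeating this step $i$ times gives

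$$\eta\lesssim t^2n^{2H}\big[(\rho k^2)^s/k^2\big]^i,$$

which is false for large $i$.

Hence $d_n(t)\le\eta$ for all $n$ and all $t\le t_0$. Then (12) forces $d_n(t)<\delta(t)/\eta$ for all $n$, and (7) gives tightness.

*Step 2: construction of $G$.* Schmidt's theorem [15] states that a stationary sequence with tight partial sums has the form $\xi_k=G_k-G_{k-1}$, where $G_k$ is a fixed measurable function of the sequence shifted by $k$. Add a constant so that $\langle\arctan G_0\rangle=0$.

For $y\in\mathbb R^J$, let $c(y)$ be the root $c$ of $\sum_i\arctan(y_i-c)=0$. This function is monotone and commutes with adding a constant to all the $y_i$. It is therefore 1-Lipschitz in the maximum norm. By the ergodic theorem, $c(G_{k\pm1},\dots,G_{k\pm J})\to0$ almost surely, for either sign. Hence

$$G_k=-\lim_{J\to\infty}c(x_{k\pm1}-x_k,\dots,x_{k\pm J}-x_k).$$

The lower sign shows that $G_k\in\mathcal P_k$, and the upper sign that $G_k\in\mathcal F_k$.

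*Step 3: the tail.* Let $f$ rise linearly in $|y|$ from 0 at $2\lambda$ to 1 at $2\lambda+1$, and be constant elsewhere. Let $\tilde f$ do the same between $\lambda-1$ and $\lambda$. Then

$$f(G_0)\le\mathbf 1_{|x_g|>\lambda}+f(G_0)\tilde f(G_g).$$

For large $\lambda$ we have $\langle\tilde f(G_0)\rangle\le1/2$. Taking averages and using (9), we obtain $\langle f(G_0)\rangle\lesssim(g/\lambda)^p+g^{-a}$. The choice $g=\lceil\lambda^{p/(a+p)}\rceil$ proves (10). ∎

## 3 A recurrence treatment

The variance may be carried by rare displacements, and these affect $R$ only if a typical record contains them. We now show that mixing limits how strongly such displacements can cluster in time.

### 3.1 Rare events in a single record

**Lemma 2.** *Assume (5). Let $n\ge0$, and let $Y_k\in\mathcal P_k\cap\mathcal F_{k-n}$ be stationary. If $\varepsilon>0$ and*

$$Q\equiv P(Y_0\ge\lambda)\ge N^\varepsilon\Big(\frac nN+N^{-a/(1+a)}\Big),$$

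*then*

$$P\Big(\max_{n\le k\le N}Y_k\le\lambda-\log N\Big)\lesssim N^{-\varepsilon},$$

*uniformly in $Y$, $n$ and $\lambda$.*

*Proof.* We may take $N$ large. Put $g=\lceil N^{1/(1+a)}\rceil$ and $K=\lfloor N/(n+g)\rfloor$. The hypothesis gives $KQ\ge N^\varepsilon/4$ and $m(g)/Q\lesssim N^{-\varepsilon}$. Define

$$Z_j=\exp\Big(-\sum_{i=1}^je^{Y_{i(n+g)}-\lambda}\Big).$$

The moduli of the partial derivatives of this function of the $Y$'s add up to $se^{-s}\le1$, where $s$ is the sum in the exponent. Hence $Z_j\in\mathcal P_{j(n+g)}$, however large $j$ is.

The factor $Z_{j+1}/Z_j$ belongs to $\mathcal F_{j(n+g)+g}$ and has mean at most $1-Q/2$. By (9),

$$\langle Z_{j+1}\rangle\le(1-Q/2)\langle Z_j\rangle+m(g).$$

Thus $\langle Z_K\rangle\le e^{-KQ/2}+2m(g)/Q\lesssim N^{-\varepsilon}$. On the event in the statement, $Z_K\ge1/e$. ∎

### 3.2 The lower bound

Suppose that $P(R(N)\le N^h)\to1$. We prove that

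$$h\ge L(a)\ \text{ if } H_D<1/2,\qquad h\ge\min\{L(a),H_*\}\ \text{ if }H_D\ge1/2. \tag{13}$$

Assume the contrary. The opposite inequalities are strict, so we may assume (5). After increasing $h$ slightly, we may also assume that $h>0$ and $P(S(N)\le N^h)\to1$. Since $h<L(a)$, we can fix $\theta$ with

$$\frac A\kappa<\theta<\min\Big\{2,\frac a{(1+a)h}\Big\}.$$

We shall deduce that $\sigma(n)\lesssim n^{H'}$ for some $H'<H_D$, contradicting (1).

*Subdiffusion.* By Lemma 1, $|G_k|\le|G_0|+|x_N|+S(N)$ for $0\le k\le N$, and the first two terms are tight. Thus $\max_{k\le N}|G_k|\le2N^h$ with probability tending to 1.

Apply Lemma 2 to $Y_k=|G_k|$, with $n=0$ and $\lambda=2N^h+\log N$. Its conclusion fails for large $N$, so its hypothesis must fail too. Taking $\varepsilon$ small, we obtain $P(|G_0|>\lambda)\lesssim\lambda^{-\theta}$ for all $\lambda\ge1$. Hence

$$P(|x_n|>\lambda)\lesssim\lambda^{-\theta}\qquad\text{for all }n. \tag{14}$$

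Split the second moment at $\Lambda=n^\kappa$. By (14) and Hölder's inequality,

$$\langle x_n^2\mathbf 1_{|x_n|\le\Lambda}\rangle\lesssim n^{2\kappa-\kappa\theta},\qquad\langle x_n^2\mathbf 1_{|x_n|>\Lambda}\rangle\lesssim n^{2-\kappa\theta(1-2/p)}. \tag{15}$$

Both exponents equal $2H_D$ when $\kappa\theta=A$. Since $\kappa\theta>A$, both are smaller, and we have the contradiction.

*Normal diffusion and superdiffusion.* Here we use

$$Y_k=\tfrac12|x_k-2x_{k-n}+x_{k-2n}|\in\mathcal P_k\cap\mathcal F_{k-2n}.$$

A linear drift cancels in this expression, so $Y_k\le S(N)$ for $2n\le k\le N$. Apply Lemma 2 with $2n$ in place of $n$ and $\lambda=N^h+\log N$. Its hypothesis must fail for all $N$ beyond a threshold independent of $n$. As $h<H_*$, there is a $\nu>1/H_*$ such that

$$P(Y_0>\lambda)\lesssim\lambda^{-\theta}+n\lambda^{-\nu}\qquad(n,\lambda\ge1).$$

Again split at $\Lambda=n^\kappa$. Since $\kappa\theta>A$ and $\kappa\nu-1>A$, the probability $P(Y_0>\Lambda)$ is smaller than $n^{-A}$ by a power of $n$. As in (15), the part of $\langle Y_0^2\rangle$ above $\Lambda$ is then smaller than $n^{2H_D}$ by a power. So is the contribution of $\lambda^{-\theta}$ below $\Lambda$.

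It remains to estimate $\int_0^\Lambda\lambda\min\{1,n\lambda^{-\nu}\}\,d\lambda$.

- If $H_D>1/2$, then $1/H_*<2$ and we may take $\nu<2$. The integral is $O(n^{1+2\kappa-\kappa\nu})$, and this exponent is less than $2\kappa-A=2H_D$.
- If $H_D=1/2$, then $\nu>2$. The integral is $O(n^{2/\nu})$, and $2/\nu<1=2H_D$.

Thus $\|x_{2n}-2x_n\|_2\lesssim n^{H'}$ for some $H'<H_D$. Because $2^{-j}\sigma(2^jn)\to0$, we can telescope:

$$\sigma(n)\le\sum_{j\ge0}2^{-j-1}\|x_{2^{j+1}n}-2x_{2^jn}\|_2\lesssim n^{H'}.$$

This contradiction completes the proof of (13).

We can now prove the restriction on $a$. By (8), every $h>U(a)$ satisfies the hypothesis of (13). Suppose $a>A$. If $H_D<1/2$, then $L(a)>H_*=U(a)$. If $H_D>1/2$, then $\min\{L(a),H_*\}=H_*>U(a)$. Both contradict (13), so $a\le A$ whenever $H_D\ne1/2$.

Finally, for $a\le A$ we have $L(a)\le H_*$, and (13) is part (ii).

### 3.3 The critical mixing rate

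Let $a=A$ and $H_D\ne1/2$. We return to the original parameters of (1)–(3) and show that the exponent exists. Fix a small $\gamma>0$.

By (6) when $H_D>1/2$, and by (10) and (4) when $H_D<1/2$, we have respectively

$$P(|x_n|>\lambda)\lesssim n\lambda^{-1/H_*+\varepsilon}\qquad\text{or}\qquad P(|x_n|>\lambda)\lesssim\lambda^{-A/\kappa+\varepsilon}.$$

In each case the power of $\lambda$ is greater than $-2$. Integrating, and taking $\varepsilon$ small compared with $\gamma$, we find that the values $|x_n|\le n^{\kappa-\gamma}$ contribute to $\sigma(n)^2$ less than $n^{2H_D}$ by a power.

Put $Q_n=P(|x_n|>n^{\kappa-\gamma})$. For large $n$, Hölder's inequality gives $\sigma(n)^2\lesssim n^2Q_n^{1-2/r}$ for every $r\in(2,p)$. Therefore

$$Q_n\ge n^{-A-o(1)}.$$

Given $N$, take $n=\lfloor N^{1/(1+A)-\gamma}\rfloor$. For large $N$,

$$Q_n\ge N^{-A/(1+A)+A\gamma/2},\qquad n/N\le N^{-A/(1+A)}.$$

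Lemma 2 applies to $Y_k=|x_k-x_{k-n}|$, with $\varepsilon=A\gamma/4$ and a mixing exponent just below $A$. By the Borel–Cantelli lemma, almost surely, for all large $N=2^j$ there is a $k\in[n,N]$ with $Y_k>n^{\kappa-\gamma}-\log N$. For $N\le N'<2N$ it follows that

$$S(N')\ge n^{\kappa-\gamma}-\log N-\frac n{N'}|x_{N'}|.$$

The first term is $N^{H_*-O(\gamma)}$. By (8), the last is at most $N^{H_*-A/(1+A)+o(1)}$. Letting $\gamma\to0$ gives $\liminf\log S(n)/\log n\ge H_*$. Together with (i), this proves (iii).

## 4 Model systems

We prove (iv) with two families, each indexed by $b\in[a,A]$.

### 4.1 Renewal dynamics

Both families are built from independent cycles, a classical source of slowly mixing examples [16]. A cycle of type $w\ge1$ has length $l_w$ and occupies a fraction $\pi_w$ of the time, with $\sum_{w\ge1}\pi_w=1/2$. The remaining time is occupied by idle cycles of length 1, on which $\xi=0$. Successive types are drawn independently with probabilities proportional to $\pi_w/l_w$. We take the stationary version and denote the mean cycle length by $\mu$.

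Such a process is a function of a stationary countable Markov chain, and it can be realized deterministically. Give each state an interval whose length is its stationary probability. Subdivide that interval according to the transition probabilities, and map each piece affinely onto the interval of its target state. The resulting map preserves Lebesgue measure.

In both families,

$$\sum_{w:\,l_w>l}\pi_w\lesssim l^{-b}. \tag{16}$$

We check that this implies strong mixing at rate $g^{-r}$ for every $r<b$, and hence (3).

Let $l$ be the length of a cycle, and let $u_k$ be the probability of a renewal at $k$ given one at 0. Then

$$(1-z)\sum_ku_kz^k=\frac1{q(z)},\qquad q(z)=\sum_{k\ge0}P(l>k)z^k.$$

The function $q$ has no zero in the closed unit disc, because $P(l=1)>0$ and $q(1)=\mu$. By (16), its coefficients are summable with weight $(1+k)^r$. The weighted Wiener lemma [17] says that the coefficients of $1/q$ are then summable with the same weight. Hence $|\mu u_k-1|\lesssim k^{-r}$.

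Let $s$ be the first renewal in $[0,\infty)$ and $s'$ the last in $(-\infty,g]$. Let $E$ depend on times $t\le0$, and $E'$ on times $t>g$. For $i\le g/3$ and $j\ge2g/3$, regeneration gives

$$P(E,\,s=i,\,s'=j,\,E')=\mu u_{j-i}\,P(E,\,s=i)\,P(s'=j,\,E').$$

By (16), the remaining values of $s$ and $s'$ have probability $O(g^{-b})$. Summing over $i$ and $j$ proves the mixing bound.

We shall also use two standard almost sure facts. The number of cycles completed by time $n$ is asymptotic to $n/\mu$. The largest of $K$ independent variables with tail $\asymp w^{-\zeta}$ is $K^{1/\zeta+o(1)}$.

### 4.2 Oscillating motion

Take $\pi_w=cw^{-1-A}$. A cycle of type $w$ consists of $\lceil w^{A/b-1}\rceil$ teeth. In each tooth the particle makes $w$ steps with velocity $\pm w^{\kappa-1}$, followed by $w$ steps with the opposite velocity. The signs of different teeth are independent and fair.

Since $l_w\asymp w^{A/b}$, condition (16) holds. Since $p(\kappa-1)=A$ for finite $p$, condition (2) holds; for $p=\infty$ the velocity is bounded.

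Different teeth are uncorrelated, and $\pi_ww^{2\kappa-2}=cw^{-1-\alpha}$. Hence

$$C(t)=c\sum_ww^{-1-\alpha}\chi(t/w),\qquad\chi(s)=\begin{cases}1-3s/2,&0\le s\le1,\\ s/2-1,&1\le s\le2,\\0,&s\ge2.\end{cases}$$

Passing from the Riemann sum to the integral gives

$$t^\alpha C(t)\to c\int_0^2s^{\alpha-1}\chi(s)\,ds=c\,\frac{2-2^\alpha}{\alpha(1+\alpha)},$$

which has the sign of $1-\alpha$.

With $T_w(j)=\max\{w-|j|,0\}$, the variance is

$$\sigma(n)^2=c\sum_ww^{-1-\alpha}\,\frac1{2w}\sum_j\big(T_w(j+n)-T_w(j)\big)^2.$$

The normalized inner sum is at most $2\min\{n,w\}^2$, and it is at least $2w^2/3$ when $2w\le n$. Thus $\sigma(n)^2\asymp n^{2-\alpha}$ for every $\alpha\in(0,2)$.

The type of a cycle has tail $\asymp w^{-A(1+b)/b}$, and its teeth have height $w^\kappa$. The greatest height reached by time $n$ is therefore $n^{L(b)+o(1)}$ almost surely.

Every tooth returns the particle to the same level, so $S(n)$ is at most a constant times this height. Conversely, the second difference across a completed tooth shows that $S(n)$ is at least the height of that tooth. Hence

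$$H_H=L(b).$$

As $b$ runs through $[a,A]$, these values fill $[L(a),H_*]$. This proves (iv) for $H_D\le1/2$. Neither the law of $\xi_0$ nor the function $C(t)$ depends on $b$, so even exact knowledge of both does not determine $H_H$.

### 4.3 Lévy walk with variable speed

For $H_D>1/2$ we use a Lévy walk of the kind reviewed in [5]. Take $l_w=w$ and $\pi_w=cw^{-1-b}$. During a cycle of type $w$ the velocity is $\pm w^{(b-\alpha)/2}$, with an independent fair sign.

Condition (16) is immediate, and (2) follows from $b\le A$. The velocity is bounded when $p=\infty$. The correlation function is

$$C(t)=c\sum_{w>t}w^{-1-\alpha}\Big(1-\frac tw\Big)\sim\frac{c\,t^{-\alpha}}{\alpha(1+\alpha)}.$$

Since $\alpha<1$, this gives $\sigma(n)^2\asymp n^{2-\alpha}$.

The longest cycle completed by time $n$ has length $w=n^{1/(1+b)+o(1)}$. Its displacement has modulus $w^{H_D+b/2}=n^{U(b)+o(1)}$. By (8), applied with mixing exponent $b$, the drift correction $w|x_n|/n$ is smaller by a power of $n$. Hence $S(n)\ge n^{U(b)-o(1)}$, and part (i) gives

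$$H_H=U(b).$$

As $b$ runs through $[a,A]$, these values fill $[H_*,U(a)]$. The proof of the Theorem is complete.

## 5 Conclusions

For superdiffusion, part (i) can be written as

$$H_H-\frac12\le\frac{H_D-1/2}{1+a}.$$

The identity $H_H=H_D>1/2$ therefore fails for every process satisfying (1)–(3). The Gaussian velocities considered in [3] escape this conclusion because they do not mix at any power rate.

For subdiffusion one always has $H_H\le H_*<1/2$. If the velocity is bounded, $H_H=H_D$ is possible exactly when $a/(1+a)\le2H_D(1-H_D)$. At the critical rate $H_H$ exceeds $H_D$.

The association made in [3] between a positive correlation tail and $H_H>1/2$ also needs a condition. For bounded velocities it is guaranteed exactly when $a>\alpha/(2-\alpha)$.

At the critical rate $a=\alpha\ne1$, every bounded velocity obeys

$$H_H=\frac1{1+\alpha}=\frac1{3-2H_D}.$$

This is the relation known for Lévy walks, but it needs no renewal structure or stable limit, and it holds on the subdiffusive side as well.

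The standard map example of [3] has $\alpha\approx2/3$, so $2H_D\approx4/3$. If its chaotic component satisfies (3) with any $a>0$, then $2H_H<2H_D$. If it does so with $a=\alpha=2/3$, then $2H_H=6/5$, the value proposed in [3] from an assumed scaling form. The estimate $1.233$ reported there lies between $6/5$ and $4/3$. This application is conditional, since no such mixing bound has been proved for the standard map.

Our results concern the growth of $R$ along a typical record. We have not treated the ensemble mean $\langle R(n)\rangle$, to which rare records can contribute.

## References

[1] H. E. Hurst, Trans. Amer. Soc. Civ. Eng. **116** (1951) 770.

[2] B. B. Mandelbrot and J. W. Van Ness, SIAM Rev. **10** (1968) 422.

[3] R. Mannella, P. Grigolini and B. J. West, *A dynamical approach to fractional Brownian motion*, arXiv:chao-dyn/9308004.

[4] B. B. Mandelbrot, Z. Wahrsch. Verw. Gebiete **31** (1975) 271.

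[5] V. Zaburdaev, S. Denisov and J. Klafter, Rev. Mod. Phys. **87** (2015) 483.

[6] I. Melbourne and R. Zweimüller, Ann. Inst. H. Poincaré Probab. Statist. **51** (2015) 545.

[7] D. Grahovac and P. Kevei, *Almost sure growth of integrated supOU processes*, arXiv:2402.01196.

[8] E. Aghion, P. G. Meyer, V. Adlakha, H. Kantz and K. E. Bassler, *Moses, Noah and Joseph effects in Lévy walks*, arXiv:2009.08702.

[9] F. Móricz, Z. Wahrsch. Verw. Gebiete **35** (1976) 299; W. B. Wu, Ann. Probab. **35** (2007) 2294.

[10] H. Berbee, Probab. Theory Related Fields **74** (1987) 255.

[11] E. Rio, Ann. Probab. **23** (1995) 918.

[12] P. Doukhan and S. Louhichi, Stochastic Process. Appl. **84** (1999) 313.

[13] J. Leppänen, *Functional correlation decay and multivariate normal approximation for non-uniformly expanding maps*, arXiv:1702.00699.

[14] R. C. Bradley, Stochastic Process. Appl. **54** (1994) 281.

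[15] K. Schmidt, *Cocycles on Ergodic Transformation Groups* (Macmillan India, 1977); see also R. C. Bradley, Statist. Probab. Lett. **24** (1995) 9.

[16] Yu. A. Davydov, Theory Probab. Appl. **18** (1973) 312.

[17] I. Gelfand, D. Raikov and G. Shilov, *Commutative Normed Rings* (Chelsea, 1964).
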